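\documentclass[pra,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage[breaklinks]{hyperref}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\sA}{{\sf A}}
\newcommand{\sB}{{\sf B}}
\newcommand{\sE}{{\sf E}}
\newcommand{\sM}{{\sf M}}
\newcommand{\sP}{{\sf P}}
\newcommand{\sU}{{\sf U}}
\newcommand{\sh}{{\sf h}}
\newcommand{\sn}{{\sf n}}
\newcommand{\sq}{{\sf q}}

\begin{document}

\title{Dissipation competes with critical coherent dynamics far below the gap scale}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how weak local dissipation, described by a Lindblad equation
with rate $u$, modifies the dynamics of a system of size $L$ near a
continuous quantum transition. The dynamic finite-size scaling
conjecture of Nigro, Rossini and Vicari places the onset of dissipative
effects at the gap scale, $u\sim L^{-z}$. We prove that it fails in the
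Kitaev wire, the model on which it was tested, and we derive the laws
that replace it, in terms of $w=uL^{d+z}=uL^2$. For any finite-range
fermionic jump operator, the Ising order-parameter correlation equals
its closed-system value times $e^{-w{\cal R}}$, with an explicit
function ${\cal R}$. Under dephasing, the density correlation acquires
an explicit long-range term linear in $w$, which at fixed $uL$ exceeds
the conjectured scaling by a factor $L$. The variable $uL^{d+z}$ also
controls the depletion of any clustering ground state, in any dimension.
\end{abstract}

\maketitle

\section{Introduction}

At a continuous quantum transition, correlations extend over all length
scales and the gap closes as $\Delta\sim L^{-z}$ with the linear size
$L$ of the system~\cite{Sachdev}. Quantum simulators can now prepare
such states, and they see the critical power laws cut off by the
environment~\cite{Fang}. One would like to know how weak the
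dissipation must be for critical correlations to survive, and which laws
describe their loss. For homogeneous Markovian baths the question is
posed by the master equation~\cite{Lindblad}
\begin{equation}
\frac{\partial\rho}{\partial t}=-i[\hat H,\rho]
+u\sum_j\Big(\hat L_j\rho\hat L_j^\dagger
-\tfrac12\{\hat L_j^\dagger\hat L_j,\rho\}\Big),
\label{lind}
\end{equation}
where the jump operator $\hat L_j$ acts near site $j$.

Nigro, Rossini and Vicari~\cite{NRV} conjectured that the coupling
enters the dynamic finite-size scaling (FSS) of correlation functions
through $\gamma=uL^z$, so that coherent and dissipative dynamics compete
when $u\sim\Delta$. A related scaling had been proposed for thermalizing
baths~\cite{YMZ}. Their numerical evidence came from the Kitaev
wire~\cite{Kitaev} with loss, pumping and dephasing. The conjecture was
later extended to stationary states and Kibble-Zurek
protocols~\cite{RV19,RV20}, and is reviewed in Ref.~\cite{RV21}. Other
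exponents have been discussed for boundary baths~\cite{TV} and for
thermal baths with a power-law spectral density~\cite{Zhong}.

In this paper we prove that the conjecture is false in its original
setting, and we compute the correct scaling functions. The
order-parameter correlation of the Kitaev wire is already damped at
$u\sim L^{-2}$, by every nontrivial finite-range dissipator. With
dephasing, the density correlation, one of the three observables of
Ref.~\cite{NRV}, also crosses over at $u\sim L^{-2}$, and it violates
the conjectured scaling at $u\sim L^{-1}$. Both effects are due to
high-energy quasiparticles emitted by single quantum jumps.

Several earlier works are close to ours. That ballistic quasiparticles
flip the Ising order parameter is the idea of Sachdev and
Young~\cite{SY}, later applied to quenches~\cite{RI}. That
quasiparticles created together carry correlations is due to Calabrese
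and Cardy~\cite{CC}. Alba and Carollo~\cite{AC} developed such a picture
for linear jump operators at fixed $uL$. A correlation length
proportional to $1/(ut)$ was obtained by Marino and Silva~\cite{MS} for
spatially uniform noise in the transverse field, and by Pocklington and
Clerk~\cite{PC} for fermionic correlators under spin-flip noise.
Density correlations under dephasing were studied in
Refs.~\cite{Dolgirev,Bernier}. Our contribution is the critical scaling
limit at fixed $uL^2$, with exact scaling functions and proofs. For the
order parameter it requires neither a Gaussian state nor closed
equations of motion.

The paper is organized as follows. Section~\ref{sec:frame} recalls the
conjecture and identifies the variable $uL^{d+z}$ for a generic system.
Section~\ref{sec:wire} presents the results for the Kitaev wire, and
Sec.~\ref{sec:concl} contains our conclusions. The Appendix gives the
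proofs of the results of Sec.~\ref{sec:wire}.

\section{Theoretical framework}
\label{sec:frame}

Let $\bar\mu$ be the deviation of a Hamiltonian parameter from its
critical value, and $y_\mu$ its renormalization-group dimension. The
system starts in the ground state at $\bar\mu_i$. For $t>0$ it follows
Eq.~\eqref{lind}, with the Hamiltonian at $\bar\mu_f$. For the
correlation of two local operators of total dimension $\varphi$, the
Ansatz of Ref.~\cite{NRV} is
\begin{gather}
G_{12}(x,t)\approx L^{-\varphi}\,
{\cal G}(X,\theta,\kappa_i,\kappa_f,\gamma),\label{ansatz}\\
X=x/L,\quad\theta=tL^{-z},\quad
\kappa_{i,f}=\bar\mu_{i,f}L^{y_\mu}.\nonumber
\end{gather}
The conjecture makes two assertions: (i) $L^\varphi G_{12}$ has a finite
limit at fixed $\gamma$; (ii) the closed-system limit is recovered when
$u\ll L^{-z}$.

It rests on comparing the rate $u$ with the gap. However, $u$ is a rate
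per site. The number of jumps in a $d$-dimensional system up to time $t$
is of order $uL^dt=w\theta$, where
\begin{equation}
w\equiv uL^{d+z}.
\label{wdef}
\end{equation}
An elementary estimate shows that $w$ governs the depletion of the
ground state $|\Omega\rangle$, for any Hamiltonian. Take
$\bar\mu_i=\bar\mu_f$, $\|\hat L_j\|\le1$ and $V=L^d$ sites. Assume that
$\ell=\langle\hat L_j\rangle$ and
$\ell_2=\langle\hat L_j^\dagger\hat L_j\rangle$ do not depend on $j$,
and define
\begin{gather*}
|\xi_j\rangle=(\hat L_j^\dagger-\ell^*)|\Omega\rangle,\quad
|\xi_j'\rangle=(\hat L_j^\dagger\hat L_j-\ell_2)|\Omega\rangle,\\
\varepsilon=\max_j\frac1V\sum_l\big(|\langle\xi_j|\xi_l\rangle|
+|\langle\xi'_j|\xi'_l\rangle|\big).
\end{gather*}
Then $\varepsilon\to0$ whenever connected correlations decay with
distance, as they do at a critical point. The population
$p=\langle\Omega|\rho|\Omega\rangle$ obeys
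\begin{multline*}
\dot p+uV(\ell_2-|\ell|^2)\,p=u\sum_j\big[\langle\xi_j|\rho|\xi_j\rangle\\
+{\rm Re}\big(2\ell\langle\Omega|\rho|\xi_j\rangle
-\langle\xi'_j|\rho|\Omega\rangle\big)\big].
\end{multline*}
The operator $\sum_j|\xi_j\rangle\langle\xi_j|$ has the norm of the Gram
matrix of the $\xi_j$, which is at most $V\varepsilon$. The vectors
$\sum_j\xi_j$ and $\sum_j\xi'_j$ have norm at most $V\sqrt\varepsilon$.
Integrating, we find
\begin{equation}
\big|p(t)-e^{-w\theta(\ell_2-|\ell|^2)}\big|
\le w\theta\,(\varepsilon+3\sqrt\varepsilon).
\label{deplete}
\end{equation}

Thus, unless $\ell_2-|\ell|^2\to0$, the system leaves its ground state
at $u\sim L^{-d-z}$, far below the gap. Assertion (ii) can hold only for
observables that do not detect a finite number of jumps. The next
section shows that basic critical correlations do detect them.

\section{Kitaev quantum wire with finite-range Markovian baths}
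\label{sec:wire}

We consider the model of Ref.~\cite{NRV},
\begin{equation}
\hat H=-\sum_{j=1}^L\big(\hat c_j^\dagger\hat c_{j+1}
+\hat c_j^\dagger\hat c_{j+1}^\dagger+{\rm h.c.}\big)
-\mu\sum_{j=1}^L\hat n_j,
\label{kitaev}
\end{equation}
with $\hat c_{L+1}=-\hat c_1$ and $\bar\mu=\mu+2$. Its Ising transition
has $z=y_\mu=1$, so $\gamma=uL$ and $w=uL^2$. In the limits below,
$\theta>0$ and $\kappa_{i,f}$ are fixed and $x/L\to X\in(0,1/2]$.

The $\hat L_j$ are the translates of any polynomial in the fermion
operators of finitely many sites, with even or odd parity. This class
contains loss ($\hat c_j$), pumping ($\hat c_j^\dagger$) and dephasing
($\hat n_j$). The state need not remain Gaussian.

We use the Majorana operators $\hat\eta_{2j-1}=\hat c_j+\hat c_j^\dagger$
and $\hat\eta_{2j}=i(\hat c_j-\hat c_j^\dagger)$. On the infinite
critical chain, with ground state $|\Omega\rangle$,
\begin{equation}
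\hat\eta_a=\int_0^\pi\frac{dq}{\sqrt\pi}
\big(e^{-iqa}\hat b_q^\dagger+e^{iqa}\hat b_q\big).
\label{modes}
\end{equation}
The quasiparticle $\hat b_q^\dagger$ has energy $4\sin q$ and travels
$v(q)=2\cos q$ sites per unit time. A jump emits finitely many
quasiparticles,
\begin{equation}
\hat L_1|\Omega\rangle=\sum_{n\ge0}\int_{q_1<\dots<q_n}
\!\!\!\!\!\!d^nq\;\psi_n({\bf q})\,
\hat b^\dagger_{q_1}\cdots\hat b^\dagger_{q_n}|\Omega\rangle.
\label{psi}
\end{equation}
For the three dissipators above, Eq.~\eqref{modes} gives
\begin{subequations}
\label{psiex}
\begin{align}
|\psi_1|^2&=\frac{1\mp\sin q}{2\pi}&&\text{(loss, pumping)},\\
|\psi_2|^2&=\frac{1-\cos(q-q')}{2\pi^2}&&\text{(dephasing)},
\end{align}
\end{subequations}
and no other amplitude with $n\ge1$.

The first observable is the order-parameter correlation
\begin{equation}
S(x,t)=\Tr[\rho(t)\hat S],\qquad
\hat S=\prod_{j=1}^x i\hat\eta_{2j}\hat\eta_{2j+1}.
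\label{Sdef}
\end{equation}
In the even-parity sector, which contains the ground state, the wire is
equivalent to the periodic Ising chain
$-\sum_j(\hat\sigma^z_j\hat\sigma^z_{j+1}-\frac\mu2\hat\sigma^x_j)$.
There $\hat\sigma^x_j=1-2\hat n_j$ and
$\hat S=\hat\sigma^z_1\hat\sigma^z_{1+x}$. Even jump operators preserve
this sector. Our result therefore includes the two-point function of a
local order parameter in a spin chain, for every finite-range jump
operator that commutes with the global spin flip.

Let $\chi(y)$ have period one, with $\chi=-1$ for $0<y<X$ and $\chi=1$
for $X\le y\le1$. A superscript $(0)$ denotes the same protocol with
$u=0$.

\medskip\noindent{\bf Result 1.} {\it There are numbers
${\cal R}_L\ge0$, independent of $u$, and a constant $C$, independent of
$u$ and $L$, such that}
\begin{equation}
\big|S(x,t)-e^{-w{\cal R}_L}S^{(0)}(x,t)\big|
\le Cw\sqrt{\frac{w+\ln L}{L}}.
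\label{res1}
\end{equation}
{\it As $L\to\infty$, ${\cal R}_L$ converges to}
\begin{multline}
{\cal R}(X,\theta)=\int_0^\theta\!d\vartheta\int_0^1\!dy\sum_{n\ge1}
\int_{q_1<\dots<q_n}\!\!\!\!\!\!d^nq\,|\psi_n({\bf q})|^2\\
\times\Big[1-\prod_{k=1}^n\chi\big(y+\vartheta v(q_k)\big)\Big],
\label{Rdef}
\end{multline}
{\it which is positive unless $\hat L_j$ is a multiple of the identity.}
\medskip

In words, a jump reverses the sign of $\hat S$ when an odd number of its
quasiparticles ends up between the two spins. With several jump
operators per site the functions ${\cal R}$ add.

At fixed $w$ the error in Eq.~\eqref{res1} is $O(\sqrt{\ln L/L})$, much
smaller than the critical signal $L^{-1/4}$. Hence, whenever
$L^{1/4}S^{(0)}$ has a scaling limit ${\cal S}_0$,
\begin{equation}
L^{1/4}S\to{\cal S}_0(X,\theta,\kappa_i,\kappa_f)\,
e^{-w{\cal R}(X,\theta)}.
\label{Sscal}
\end{equation}
For $\kappa_i=\kappa_f=0$ the limit exists and is a positive constant
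times $(\sin\pi X)^{-1/4}$, as we recall in the Appendix. This disproves
assertion (ii), because $\gamma=w/L\to0$ while the scaling function
changes by a finite factor. Equation~\eqref{res1} also shows that the
bath has no effect on the limit for $w\to0$, and that it removes the
critical signal for $1\ll w\ll L^{1/6}$. The crossover exponent is thus
exactly two.

Inserting Eq.~\eqref{psiex}, we obtain
\begin{align}
{\cal R}_{\rm l,p}&=(1\mp2/\pi)\,X\theta,\\
{\cal R}_{\rm d}&=\frac1{\pi^2}\int_0^\theta\!d\vartheta
\int_0^\pi\!dq\int_0^\pi\!dq'\,[1-\cos(q-q')]\nonumber\\
&\qquad\times\min\big\{X,\,D\big(\vartheta[v(q)-v(q')]\big)\big\},
\end{align}
where $D(y)$ is the distance from $y$ to the nearest integer. We used
$\int_0^1[1-\chi(y)\chi(y+y')]\,dy=4\min\{X,D(y')\}$. For $4\theta\le X$
the second entry of the minimum applies. The integral of
$[1-\cos(q-q')]\,|\cos q-\cos q'|$ over $[0,\pi]^2$ equals $8$, so
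dephasing gives a Gaussian decay in time,
\begin{equation}
e^{-w{\cal R}_{\rm d}}=e^{-8ut^2/\pi^2}\qquad(4t\le x).
\end{equation}
For $X\to0$ one has instead $w{\cal R}_{\rm d}\simeq(1-4/\pi^2)\,uxt$.
This is a power law times an exponential in $x$, the form fitted
phenomenologically in Ref.~\cite{Fang} for a different microscopic
model.

The second observable is the density correlation
$G(x,t)=\langle\hat n_j\hat n_{j+x}\rangle
-\langle\hat n_j\rangle\langle\hat n_{j+x}\rangle$.
Reference~\cite{NRV} predicts Eq.~\eqref{ansatz} with $\varphi=2$ for
all three dissipators, but does not compute $G$ under dephasing. We take
smooth real functions $\alpha,\beta$ of period one with disjoint
supports, and define
\begin{equation}
K(t)=\sum_{j,l=1}^L\alpha(j/L)\,\beta(l/L)\,G(l-j,t).
\label{Kdef}
\end{equation}
Only distances of order $L$ enter, so the Ansatz implies that $K$ stays
bounded at fixed $\gamma$.

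\medskip\noindent{\bf Result 2.} {\it For $\hat L_j=\hat n_j$ and
$0\le\gamma\le1$,}
\begin{equation}
K=K^{(0)}+w\,\big[{\cal F}+O(\sqrt\gamma)+o(1)\big].
\label{res2}
\end{equation}
{\it Here $K^{(0)}=O(1)$, the $o(1)$ term vanishes as $L\to\infty$
uniformly in $\gamma$, and}
\begin{multline}
{\cal F}=\int_0^\theta\!d\vartheta\int_0^1\!dy\int_0^\pi\!dq
\int_0^\pi\!dq'\,\frac{1-\cos(q-q')}{2\pi^2}\\
\times\sin q\,\sin q'\,\alpha\big(y+\vartheta v(q)\big)\,
\beta\big(y+\vartheta v(q')\big).
\label{Fdef}
\end{multline}
{\it If ${\cal F}\ne0$, then $\limsup_{L\to\infty}|K|/L>0$ for every
fixed $\gamma>0$ outside a discrete set, which contains no small values
of $\gamma$.}
\medskip

A dephasing event emits a pair of quasiparticles, each of which changes
the fermion number by $\sin q$. The function ${\cal F}$ counts pairs
with one member in each region. It is positive if $\alpha,\beta\ge0$ and
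their supports are closer than $4\theta$.

At fixed $w$, Eq.~\eqref{res2} gives the exact scaling law
$K-K^{(0)}\to w{\cal F}$. At small fixed $\gamma$ it gives
$K\ge\gamma L{\cal F}/2$ for large $L$. Therefore $G(x,t)$ is at least
of order $1/L$ at some distances $x\propto L$, where the Ansatz predicts
$1/L^2$. This disproves assertion (i).

These results agree with the data of Ref.~\cite{NRV}. For the three
dissipators considered there, the matrix
$\Gamma_{ab}=\langle\hat\eta_a\hat\eta_b\rangle-\delta_{ab}$ obeys a
closed equation~\cite{Eisler,NRV}. In the notation of the Appendix it is
\begin{equation}
\dot\Gamma=-i[\sh,\Gamma]-u\,(\Gamma-m\,\sn),
\end{equation}
with $m=1,-1,\langle\hat\sigma^x\rangle$ for loss, pumping and
dephasing. Each mode is damped at the rate $u$, and
$\|\Gamma-\Gamma^{(0)}\|\le2\gamma\theta$. Fermionic two-point functions
therefore respond to $\gamma$. With loss or pumping the state is
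Gaussian, and $G$ is built from these functions. The numerical tests of
Ref.~\cite{NRV} concern exactly these cases.

\section{Conclusions}
\label{sec:concl}

The condition $u\sim\Delta$ does not in general mark the onset of the
competition between critical coherent dynamics and local dissipation.
In the Kitaev wire, order-parameter correlations cross over at
$u\sim L^{-2}$ for every nontrivial finite-range dissipator, and density
correlations do so under dephasing. The scaling functions
\eqref{Rdef} and \eqref{Fdef} do not depend on the quench parameters.
They do depend on the emission amplitudes and velocities over the whole
band, which are not data of the low-energy field theory.

Some questions remain open. We have not treated spin jump operators that
are odd under the global spin flip, since they carry Jordan-Wigner
strings. Our bound on $S$ resolves the critical signal only for
$w\ll L^{1/6}$. For interacting systems and in higher dimensions we have
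proved only Eq.~\eqref{deplete}. It suggests, but does not establish,
that their correlations can also respond at $u\sim L^{-d-z}$.

The laws found here could be tested in simulators of the Ising chain
with engineered dephasing. They predict that the largest tolerable noise
rate decreases as $L^{-2}$, and that spin correlations outside the light
cone decay as a Gaussian in time.

\appendix

\section{Derivation of the scaling laws for the Kitaev wire}

Throughout, $L$ is large. Constants depend only on $\theta$,
$\kappa_{i,f}$, the jump operator and the functions $\alpha,\beta$. We
write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert-Schmidt
norms. For matrices, $\sA\simeq\sB$ means $\|\sA-\sB\|_2=o(\sqrt L)$. A
quantity labeled by the site $j$ vanishes {\it in mean} if the average
of its modulus, or norm, over $j$ tends to zero. If $\sA\simeq\sB$, the
columns of $\sA-\sB$ vanish in mean.

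\subsection{One-particle estimates}

Let $e_a$ be the standard basis of ${\mathbb C}^{2L}$, with
$e_{a+2L}=-e_a$. Set $\hat\eta(\phi)=\sum_a\phi_a\hat\eta_a$, so that
$\|\hat\eta(\phi)\|\le\sqrt2\|\phi\|$. For antisymmetric $\sA$, the
operator $\hat Q(\sA)=\frac14\sum_{ab}\sA_{ab}\hat\eta_a\hat\eta_b$
satisfies $[\hat Q(\sA),\hat\eta(\phi)]=\hat\eta(\sA\phi)$.

Let $\sq$ be diagonal on the plane waves $e^{iqa}$, with
$q\in\frac\pi L({\mathbb Z}+\frac12)$ and $|q|<\pi$. The matrix
$\Sigma={\rm diag}[(-1)^a]$ shifts $q$ by $\pi$. Up to constants,
$\sum_j\hat n_j=\hat Q(\sn)$ and $\hat H=\hat Q(\sh)$, where
\begin{equation}
\sn=\sin\sq+i\Sigma\cos\sq,\qquad\sh=4\sin\sq-\bar\mu\,\sn.
\label{nh}
\end{equation}
Let $\sP$, $\sP_i$, $\sP_f$ be the positive spectral projectors of $\sh$
at $\bar\mu=0,\bar\mu_i,\bar\mu_f$. The complex conjugate of each is its
complement, $\bar\sP=1-\sP$. In the ground state associated with $\sP$,
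the operator $\hat\eta(\sP\phi)$ creates a quasiparticle,
$\hat\eta(\bar\sP\phi)$ annihilates one, and
\begin{gather}
\langle\hat\eta(\phi)\hat\eta(\phi')\rangle=2\phi^T\sP\phi',
\label{contr}\\
\langle\hat Q(\sA)\hat Q(\sB)\rangle_c
=\tfrac12\tr(\bar\sP\sA\sP\sB)\equiv{\cal C}(\sA,\sB).
\label{cov}
\end{gather}
The same formulas hold with subscripts $i$ and $f$. Summing over $q>0$
gives, for $a\ne b$,
\begin{equation}
\sP_{ab}=\frac{i}{2L\sin[\pi(a-b)/2L]}\quad(a-b\ \text{odd}),
\label{Pab}
\end{equation}
and zero for even $a-b$. Thus $|\sP_{ab}|\le1/(2r)$, where $r$ is the
distance between $a$ and $b$ on the ring.

From now on $\sh$ is taken at $\bar\mu_f$, and
$\sA_\tau=e^{i\sh\tau}\sA e^{-i\sh\tau}$ with $0\le\tau\le t$. Define
$\sU_\tau=\exp[i\tau(4-\bar\mu_f)\sin\sq]$. We claim that
\begin{equation}
\|\sP_{i,f}-\sP\|_2=O(1),\qquad\|e^{i\sh\tau}-\sU_\tau\|_2=O(1).
\label{HS}
\end{equation}
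The two terms of $\sn$ anticommute. On the plane spanned by the momenta
$q$ and $q+\pi$ we therefore have
$\sh^2=\epsilon^2\equiv(4-\bar\mu)^2\sin^2q+\bar\mu^2\cos^2q$, and
\begin{align*}
\big|\epsilon-(4-\bar\mu)|\sin q|\big|&\le C\bar\mu^2/|\sin q|,\\
\|\sh/\epsilon-{\rm sgn}\sin\sq\|&\le C|\bar\mu|/|\sin q|.
\end{align*}
On that plane the projector is $(1+\sh/\epsilon)/2$, and
$e^{i\sh\tau}=\cos\epsilon\tau+i(\sh/\epsilon)\sin\epsilon\tau$. Both
differences in Eq.~\eqref{HS} are then at most $C/(L|\sin q|)$. The
claim follows from $\sum_q\sin^{-2}q=O(L^2)$.

Next, let $\alpha$ be any Riemann-integrable function of period one, and
$\sM_\alpha={\rm diag}[\alpha(a/2L)]$. For $\tau=\vartheta L$ and fixed
$r$,
\begin{equation}
\big[(\sM_\alpha)_\tau-\alpha\big(j/L+\vartheta v(\sq)\big)\big]
e_{2j+r}\to0\quad\text{in mean}.
\label{transport}
\end{equation}
By Eq.~\eqref{HS} we may evolve with $\sU_\tau$. If
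$\alpha(y)=e^{2\pi iny}$, then $\sM_\alpha$ shifts $q$ by $\pi n/L$, and
\begin{equation*}
\sU_\tau\sM_\alpha\sU_\tau^\dagger
=e^{i\tau(4-\bar\mu_f)[\sin\sq-\sin(\sq-\pi n/L)]}\,\sM_\alpha.
\end{equation*}
The exponent is $2\pi in\vartheta v(\sq)+O(1/L)$, which proves
Eq.~\eqref{transport} for trigonometric polynomials. For general
$\alpha$, the mean square norm of each of its two terms is bounded by
Riemann sums of $2|\alpha|^2$. Approximating $\alpha$ in $L^2$ by
trigonometric polynomials completes the proof.

\subsection{States with few quasiparticles}

Let $\hat N=L/2+\hat Q(2\sP_f-1)$ count the quasiparticles of the final
Hamiltonian, and let ${\cal N}=\Tr\rho\hat N$. Initially
${\cal N}=\|\sP_i\bar\sP_f\|_2^2=O(1)$, by Eq.~\eqref{HS}. The operator
$\hat N$ commutes with $\hat H$, and site $j$ contributes
\begin{equation*}
\frac u2\Tr\rho\big(\hat L_j^\dagger[\hat N,\hat L_j]
+[\hat L_j^\dagger,\hat N]\hat L_j\big)
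\end{equation*}
to $\dot{\cal N}$. Since
$[\hat N,\hat\eta(\phi)]=\hat\eta((2\sP_f-1)\phi)$, the Leibniz rule
gives $\|[\hat N,\hat L_j]\|=O(1)$. Hence, up to time $t$,
\begin{equation}
{\cal N}\le C(1+uLt)\le C'(1+w).
\label{Nbound}
\end{equation}

The main tool is the following factorization. Let $\hat W$ be a
Hermitian unitary with
$\hat W\hat\eta(\phi)\hat W=\hat\eta({\sf w}\phi)$. Let
$\hat B_j=\prod_{k=1}^m\hat\eta(\sM_ke_{2j+r_k})$, with fixed $m$, fixed
$r_k$, and $\|\sM_k\|\le1$. Then, for every state $\rho$,
\begin{multline}
\sum_j\big|\Tr\rho\hat B_j\hat W
-\langle\hat B_j\rangle_f\Tr\rho\hat W\big|\\
\le C_m\sqrt L\,\big(\sqrt{\cal N}+\|\sP_f{\sf w}\bar\sP_f\|_2\big).
\label{fact}
\end{multline}

To prove it, we normal order $\hat B_j$ with respect to $\sP_f$. By
Wick's theorem, $\hat B_j-\langle\hat B_j\rangle_f$ is a sum of a
bounded number of terms. Each has the form $\hat\eta(\sP_f\phi)\hat Y$
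or $\hat Y\hat\eta(\bar\sP_f\phi)$, where $\|\hat Y\|\le C_m$ and $\phi$
is one of the vectors $\sM_ke_{2j+r_k}$. Put
$a(\phi)=\|\hat\eta(\bar\sP_f\phi)\rho^{1/2}\|_2$. For the first form,
the Cauchy-Schwarz inequality gives
\begin{equation*}
|\Tr\rho\,\hat\eta(\sP_f\phi)\hat Y\hat W|\le C_m\,a(\phi^*).
\end{equation*}
For the second, we move the annihilator through $\hat W$ and split
${\sf w}\bar\sP_f\phi$ with $\sP_f+\bar\sP_f=1$:
\begin{equation*}
|\Tr\rho\hat Y\hat\eta(\bar\sP_f\phi)\hat W|
\le C_m\big[a({\sf w}\bar\sP_f\phi)
+\sqrt2\|\sP_f{\sf w}\bar\sP_f\phi\|\big].
\end{equation*}

For any $\|\sM\|\le1$ we have $\sum_ba(\sM e_b)^2\le2{\cal N}$. Indeed,
this sum does not depend on the orthonormal basis. In the basis of right
singular vectors of $\bar\sP_f\sM$, each term is at most twice the
occupation of a different mode. Also
$\sum_b\|\sP_f{\sf w}\bar\sP_f\sM e_b\|^2
\le\|\sP_f{\sf w}\bar\sP_f\|_2^2$. The Cauchy-Schwarz inequality for the
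sum over $j$ now yields Eq.~\eqref{fact}.

\subsection{Order-parameter correlations}

The Hermitian unitary $\hat S$ satisfies
$\hat S\hat\eta(\phi)\hat S=\hat\eta({\sf s}\phi)$. The matrix ${\sf s}$
is diagonal, with entries $-1$ for $2\le a\le2x+1$ and $+1$ elsewhere,
so ${\sf s}\simeq\sM_\chi$. At most $2r$ pairs of indices at distance
$r$ have one index inside this interval and the other outside.
Equation~\eqref{Pab} thus gives $\|[\sP,{\sf s}]\|_2^2=O(\ln L)$. Using
Eq.~\eqref{HS} and $[\sP_f,\sh]=0$,
\begin{equation}
\|\sP_f{\sf s}_\tau\bar\sP_f\|_2^2=O(\ln L).
\label{log}
\end{equation}

Set $\hat S_\tau=e^{i\hat H\tau}\hat Se^{-i\hat H\tau}$ and
$F(t')=\Tr\rho(t')\hat S_\tau$, with $\tau=t-t'$. This real function
interpolates between $F(0)=S^{(0)}$ and $F(t)=S$. The Hamiltonian terms
cancel in its derivative. With
$\hat L'_j=\hat S_\tau\hat L_j\hat S_\tau$, we obtain
\begin{gather*}
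\frac{dF}{dt'}=u\sum_j\Tr\rho(t')\hat B_j\hat S_\tau,\\
\hat B_j=\hat L_j^\dagger\hat L_j'-\tfrac12\hat L_j^\dagger\hat L_j
-\tfrac12\hat L_j'^\dagger\hat L_j'.
\end{gather*}
The operator $\hat B_j$ is a fixed polynomial in $\hat\eta(e_{2j+r})$
and $\hat\eta({\sf s}_\tau e_{2j+r})$. We apply Eq.~\eqref{fact} with
$\hat W=\hat S_\tau$, use Eqs.~\eqref{Nbound} and \eqref{log}, and take
the real part:
\begin{gather}
\Big|\frac{dF}{dt'}+u\Lambda(\tau)F\Big|\le Cu\sqrt{L(w+\ln L)},\\
\Lambda(\tau)=\tfrac12\sum_j\big\langle(\hat L_j-\hat L_j')^\dagger
(\hat L_j-\hat L_j')\big\rangle_f\ge0.
\end{gather}
Integration over $t'$ proves Eq.~\eqref{res1}, with
${\cal R}_L=L^{-2}\int_0^t\Lambda(\tau)\,d\tau$.

We now fix $\vartheta=\tau/L>0$. Each term of $\Lambda$ is a fixed
polynomial in the bounded contractions \eqref{contr}. Up to errors that
vanish in mean, we may replace $\sP_f$ by $\sP$ and
${\sf s}_\tau e_{2j+r}$ by $\chi(y+\vartheta v(\sq))e_{2j+r}$, where
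$y=j/L$. This follows from Eqs.~\eqref{HS} and \eqref{transport}. The
contractions become Riemann sums over $q$. They converge uniformly in
$y$, since the integrands have a bounded number of jumps.

Their limits are continuous in $y$. They are the contractions of
$\hat\eta_a$ and $\hat\Pi\hat\eta_a\hat\Pi$ on the infinite chain, where
the involution $\hat\Pi$ is defined by
\begin{equation*}
\hat\Pi|\Omega\rangle=|\Omega\rangle,\qquad
\hat\Pi\hat b_q\hat\Pi=\chi\big(y+\vartheta v(q)\big)\hat b_q.
\end{equation*}
Consequently
\begin{equation}
\frac{\Lambda(\vartheta L)}L\to\int_0^1dy\,
\langle\Omega|\hat L_1^\dagger(1-\hat\Pi)\hat L_1|\Omega\rangle.
\end{equation}
Since $\Lambda/L$ is bounded, dominated convergence and Eq.~\eqref{psi}
give Eq.~\eqref{Rdef}.

The integrand of Eq.~\eqref{Rdef} is nonnegative. If $4\vartheta<X$ and
the velocities are distinct, the fastest quasiparticle is the only one
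in $(0,X)$ for a set of $y$ of positive measure. So ${\cal R}=0$ forces
$\hat L_1|\Omega\rangle=\psi_0|\Omega\rangle$. A nonzero trigonometric
polynomial cannot vanish on an interval. Therefore $\sP$, restricted to
finitely many sites, has no eigenvalue $0$ or $1$, and the reduced state
on those sites has full rank. It follows that $\hat L_1=\psi_0$. This
proves Result 1.

For completeness we recall the ground-state correlation at
$\bar\mu=0$~\cite{Pfeuty}. By Eq.~\eqref{Pab}, $S^{(0)}$ is the
$x\times x$ Cauchy determinant with entries
$1/[L\sin(\pi(k-j+\frac12)/L)]$. Hence
\begin{gather*}
\ln S^{(0)}=-x\ln\Big(L\sin\frac\pi{2L}\Big)
+\sum_{r<x}(x-r)\lambda_r,\\
\lambda_r=-\ln\Big[1-\frac{\sin^2(\pi/2L)}{\sin^2(\pi r/L)}\Big].
\end{gather*}
For $x=L$ this vanishes, because $\hat S$ is then the parity up to a
sign. Using that identity to eliminate the first term, we get
\begin{equation*}
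\ln S^{(0)}=-\frac12\sum_{r=1}^{L-1}\min\{r,L-r,x\}\,\lambda_r
\qquad(x\le L/2).
\end{equation*}
For $r\le L/2$, $\lambda_r=[\pi/(2L\sin(\pi r/L))]^2+O(r^{-4})$. Summing
gives $\ln S^{(0)}=-\frac14\ln(L\sin\pi X)+{\rm const}+o(1)$.

\subsection{Density correlations in the presence of dephasing}

We may assume $|\alpha|,|\beta|\le1$. Let $\sA$ and $\sB$ be obtained
from $\sn$ by multiplying the $2\times2$ block of site $j$ by
$\alpha(j/L)$ and $\beta(j/L)$, respectively. Then $K$ is the connected
correlation of $\hat Q(\sA)$ and $\hat Q(\sB)$, and
$\sA\simeq\sM_\alpha\sn$.

Let $\sE$ retain only the on-site blocks of a matrix. The dissipator is
$\frac14\sum_j(\hat\sigma^x_j\cdot\hat\sigma^x_j-\cdot)$, so the
Heisenberg evolution maps $\hat Q(\sA)$ to
$\hat A_\tau=\hat Q(\tilde\sA_\tau)$, with
\begin{equation*}
\partial_\tau\tilde\sA_\tau=i[\sh,\tilde\sA_\tau]
-u(1-\sE)\tilde\sA_\tau.
\end{equation*}
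Since $\|\sE\|\le1$, Duhamel's formula gives, in operator norm and for
$\gamma\le1$, both $\tilde\sA_\tau=\sA_\tau+O(\gamma)$ and
\begin{equation}
\tilde\sA_t=\sA_t-u\int_0^t\big[(1-\sE)\sA_\tau\big]_{t-\tau}\,d\tau
+O(\gamma^2).
\label{duh}
\end{equation}

The Heisenberg generator ${\mathbb L}$ of Eq.~\eqref{lind} obeys
\begin{equation*}
{\mathbb L}(\hat A\hat B)-{\mathbb L}(\hat A)\hat B
-\hat A\,{\mathbb L}(\hat B)
=u\sum_j[\hat n_j,\hat A][\hat B,\hat n_j].
\end{equation*}
Differentiating the connected correlation of $\hat A_\tau$ and
$\hat B_\tau$ in the state $\rho(t-\tau)$ gives the exact identity
\begin{gather}
K={\cal C}_i(\tilde\sA_t,\tilde\sB_t)+u\int_0^tJ(\tau)\,d\tau,
\label{Kid}\\
J(\tau)=\sum_j\Tr\rho(t-\tau)\,
[\hat n_j,\hat A_\tau][\hat B_\tau,\hat n_j].\nonumber
\end{gather}
We show that the second term produces $w{\cal F}$, and that the first
reduces to $K^{(0)}$.

{\it Matrix elements.} Let $1_\alpha$ and $1_\beta$ project on the sites
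in the supports of $\alpha$ and $\beta$. These are a distance of order
$L$ apart, so Eqs.~\eqref{Pab} and \eqref{HS} give
$\|1_\alpha\sP'1_\beta\|_2=O(1)$ for $\sP'=\sP_f$ and for
$\sP'=e^{-i\sh t}\sP_ie^{i\sh t}$. By Eq.~\eqref{cov}, therefore,
\begin{equation}
K^{(0)},\quad{\cal C}_f(\sA,\sB),\quad\|\sA_\tau\sP_f\sB_\tau\|_2
\quad\text{are }O(1).
\label{small}
\end{equation}
Equation~\eqref{Pab} also gives $\|[\sP,\sM_\alpha]\|_2=O(1)$, since
$\alpha$ is Lipschitz. Using Eq.~\eqref{nh} and
$\Sigma\sU_\tau^\dagger=\sU_\tau\Sigma$, we find
\begin{gather*}
\sP_f\sA_\tau\simeq(\sM_\alpha)_\tau\,(\sP\sin\sq+{\sf Z}),\\
\sP_f\sA_\tau\bar\sP_f\simeq(\sM_\alpha)_\tau\,{\sf Z},\qquad
{\sf Z}=i\sP\sU_\tau^2\Sigma\cos\sq.
\end{gather*}

Fix $\vartheta=\tau/L>0$, and take indices $a,b$ on site $j=yL$. We let
$(\sM_\alpha)_\tau$ act to the left and use Eq.~\eqref{transport}. Up to
a phase and an error vanishing in mean, the $(b,a)$ entry of
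$(\sM_\alpha)_\tau{\sf Z}$ is
\begin{equation}
\frac1{2L}\sum_{q>0}\alpha\big(y+\vartheta v(q)\big)\cos q\;
e^{iq(b-a)}\,e^{2i\tau(4-\bar\mu_f)\sin q}.
\label{osc}
\end{equation}
Van der Corput's estimate~\cite{GK} states that, if
$\lambda\le|f''|\le A\lambda$ on an interval $I$, then
$\sum_{n\in I}e^{2\pi if(n)}=O(A|I|\lambda^{1/2}+\lambda^{-1/2})$. In
the region $\sin q\ge\delta$ it applies to the last exponential with
$\lambda\propto1/L$, and bounds all partial sums by $O(\sqrt L)$. The
remaining momenta are a fraction $O(\delta)$ of the total. After
summation by parts, Eq.~\eqref{osc} tends to zero uniformly in $y$. We
conclude that
\begin{equation}
\sE(\sP_f\sA_\tau\bar\sP_f)\simeq0,
\label{off}
\end{equation}
and that the on-site entries of $\sP_f\sA_\tau$ approach, in mean, those
of $\sP\,{\sf a}(\sq)$ on the infinite chain, where
\begin{equation*}
{\sf a}(q)=\alpha\big(y+\vartheta v(q)\big)\sin q.
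\end{equation*}
The same holds for $\sB$, with ${\sf b}(q)$ defined from $\beta$. Note
that ${\sf a}(q){\sf b}(q)=0$.

{\it The second term of Eq.~\eqref{Kid}.} We have
\begin{equation*}
[\hat Q(\sA),\hat n_j]=-\tfrac i2\big[\hat\eta(\sA e_{2j-1})\hat\eta_{2j}
+\hat\eta_{2j-1}\hat\eta(\sA e_{2j})\big].
\end{equation*}
Replacing $\tilde\sA_\tau,\tilde\sB_\tau$ by $\sA_\tau,\sB_\tau$ changes
$J/L$ by $O(\gamma)$. By Eqs.~\eqref{Nbound} and \eqref{fact} with
$\hat W=1$, replacing $\rho$ by the ground state of the final
Hamiltonian changes it by $O(\sqrt{\gamma+1/L})$.

What remains does not depend on $u$. It is the site average of a
polynomial in the on-site entries of $\sP_f$, $\sP_f\sA_\tau$,
$\sP_f\sB_\tau$, their adjoints, and $\sA_\tau\sP_f\sB_\tau$. The last
of these vanish in mean by Eq.~\eqref{small}, in agreement with
${\sf a}{\sf b}=0$. All the limiting entries are thus those of the
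operators $\hat Q_{\sf a}=\int_0^\pi{\sf a}(q)\hat b_q^\dagger\hat b_q\,dq$
and $\hat Q_{\sf b}$, which annihilate $|\Omega\rangle$. The limit is
the integral over $y$ of
\begin{multline*}
\langle[\hat n_1,\hat Q_{\sf a}][\hat Q_{\sf b},\hat n_1]\rangle
=\langle\hat n_1\hat Q_{\sf a}\hat Q_{\sf b}\hat n_1\rangle\\
=\int_{q<q'}\!\!|\psi_2|^2\,[{\sf a}(q)+{\sf a}(q')]\,
[{\sf b}(q)+{\sf b}(q')].
\end{multline*}
Only the cross terms survive. By Eq.~\eqref{psiex} and dominated
convergence in $\vartheta$,
$u\int_0^tJ\,d\tau=w[{\cal F}+O(\sqrt\gamma)+o(1)]$.

{\it The first term of Eq.~\eqref{Kid}.} We insert Eq.~\eqref{duh} and
use $|{\cal C}_i(\sA,\sB)|\le L\|\sA\|\|\sB\|$. The zeroth order is
$K^{(0)}$, and the second-order remainder is
$O(L\gamma^2)=w\,O(\gamma)$. The first-order term in $\sA$ is
\begin{equation*}
-u\int_0^t{\cal C}_i\big([(1-\sE)\sA_\tau]_{t-\tau},\sB_t\big)\,d\tau.
\end{equation*}
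Replacing ${\cal C}_i$ by ${\cal C}_f$ changes the integrand by
$O(\sqrt L)$, by Eq.~\eqref{HS}. Since ${\cal C}_f$ is invariant under
the unitary evolution, the integrand becomes
\begin{equation*}
{\cal C}_f(\sA,\sB)
-\tfrac12\tr\big[\sA_\tau\,\sE(\sP_f\sB_\tau\bar\sP_f)\big].
\end{equation*}
This is $O(L)$, and for each $\vartheta>0$ it is $o(L)$ by
Eqs.~\eqref{small} and \eqref{off}. The term therefore equals $w\,o(1)$.
The first-order term in $\sB$ is treated in the same way, with the
adjoint of Eq.~\eqref{off}. This proves Eq.~\eqref{res2}.

{\it Arbitrary $\gamma$.} Both sides of Eq.~\eqref{Kid} are entire
functions of $u$. For complex $u$ we have
$\|\tilde\sA_\tau\|\le e^{2|u|\tau}$. Consider also the multilinear form
$\Tr\rho\,\hat\eta(\phi_1)\cdots\hat\eta(\phi_4)$, normed by its
supremum over unit vectors. The Hamiltonian evolution preserves this
norm. The dissipator multiplies a product of Majorana operators on the
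sites $j_1,\dots,j_4$ by
\begin{equation*}
\tfrac14\sum_{\emptyset\ne T\subset\{1,\dots,4\}}(-2)^{|T|}\,
{\bf 1}[\,j_k\text{ are equal for all }k\in T\,].
\end{equation*}
Each indicator is a product of Kronecker deltas, and $\delta_{jl}$ is
the average of $\zeta_j\zeta_l$ over independent random signs. The
indicator thus acts as an average of sign changes of the components of
the $\phi_k$, which is a contraction. The norm of the form consequently
grows at most as $e^{20|u|t}$.

By Eq.~\eqref{Kid}, $K/L$ is then bounded on compact sets of complex
$\gamma$, uniformly in $L$. By Montel's theorem a subsequence converges
to an entire function. Equation~\eqref{res2} shows that this function
equals $\gamma{\cal F}+O(\gamma^{3/2})$ for small $\gamma>0$. If
${\cal F}\ne0$, its zeros are therefore isolated, and none lies at small
positive $\gamma$. This completes the proof of Result 2.

\begin{thebibliography}{99}

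\bibitem{Sachdev} S. Sachdev, {\it Quantum Phase Transitions}, 2nd ed.
(Cambridge University Press, 2011).

\bibitem{Fang} F. Fang {\it et al.}, {\it Probing critical phenomena in
open quantum systems using atom arrays}, arXiv:2402.15376.

\bibitem{Lindblad} G. Lindblad, Commun. Math. Phys. {\bf 48}, 119 (1976).

\bibitem{NRV} D. Nigro, D. Rossini, and E. Vicari, Phys. Rev. A
{\bf 100}, 052108 (2019), arXiv:1905.03843.

\bibitem{YMZ} S. Yin, P. Mai, and F. Zhong, Phys. Rev. B {\bf 89},
094108 (2014).

\bibitem{Kitaev} A. Yu. Kitaev, Phys. Usp. {\bf 44}, 131 (2001).

\bibitem{RV19} D. Rossini and E. Vicari, {\it Scaling behavior of the
stationary states arising from dissipation at continuous quantum
transitions}, arXiv:1907.02631.

\bibitem{RV20} D. Rossini and E. Vicari, {\it Dynamic Kibble-Zurek
scaling framework for open dissipative many-body systems crossing
quantum transitions}, arXiv:2003.07604.

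\bibitem{RV21} D. Rossini and E. Vicari, Phys. Rep. {\bf 936}, 1 (2021).

\bibitem{TV} F. Tarantelli and E. Vicari, {\it Quantum critical systems
with dissipative boundaries}, arXiv:2106.02539.

\bibitem{Zhong} F. Zhong, {\it Unique temporal scaling dimension for
quantum criticality in open systems weakly coupled to environment},
arXiv:2607.11206.

\bibitem{SY} S. Sachdev and A. P. Young, Phys. Rev. Lett. {\bf 78}, 2220
(1997).

\bibitem{RI} H. Rieger and F. Igl\'oi, Phys. Rev. B {\bf 84}, 165117
(2011).

\bibitem{CC} P. Calabrese and J. Cardy, Phys. Rev. Lett. {\bf 96},
136801 (2006).

\bibitem{AC} V. Alba and F. Carollo, {\it Hydrodynamics of quantum
entropies in Ising chains with linear dissipation}, arXiv:2109.01836.

\bibitem{MS} J. Marino and A. Silva, Phys. Rev. B {\bf 89}, 024303
(2014), arXiv:1309.7595.

\bibitem{PC} A. Pocklington and A. A. Clerk, {\it Insights into
decohered critical states using an exact solution to matchgate circuits
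with Pauli noise}, arXiv:2604.18996.

\bibitem{Dolgirev} P. E. Dolgirev, J. Marino, D. Sels, and E. Demler,
{\it Non-Gaussian correlations imprinted by local dephasing in fermionic
wires}, arXiv:2004.07797.

\bibitem{Bernier} J.-S. Bernier {\it et al.}, {\it Melting of the
critical behavior of a Tomonaga-Luttinger liquid under dephasing},
arXiv:2003.13809.

\bibitem{Eisler} V. Eisler, J. Stat. Mech. (2011) P06007.

\bibitem{Pfeuty} P. Pfeuty, Ann. Phys. (N.Y.) {\bf 57}, 79 (1970).

\bibitem{GK} S. W. Graham and G. Kolesnik, {\it Van der Corput's Method
of Exponential Sums} (Cambridge University Press, 1991), Theorem 2.2.

\end{thebibliography}

\end{document}
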